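\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\vep}{\varepsilon}
\newcommand{\opV}{\mathcal{V}^{\vep}}
\newcommand{\opU}{\mathcal{U}^{\vep}}
\newcommand{\opS}{\mathcal{S}^{\vep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supn}[1]{\lVert #1\rVert_{\infty}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assm}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence to the Sinkhorn flow]{A short proof that the Sinkhorn algorithm converges to the Sinkhorn flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deb, Kim, Pal and Schiebinger showed that, during the first $O(1/\vep)$ iterations of the Sinkhorn algorithm with regularization $\vep$, the marginals stay within squared $2$-Wasserstein distance $O(\vep)$ of a curve called the Sinkhorn flow. We give a short, self-contained proof, with the same rate and under a subset of their hypotheses. Started from a Brenier potential, one full Sinkhorn iteration smooths the source density by a Markov kernel of width $\sqrt{\vep}$. The smoothed density is an even function of the width, so its relative error is $O(\vep)$. This observation replaces both Laplace expansions in the original proof.
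\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the Sinkhorn algorithm \cite{Sinkhorn} when the regularization parameter $\vep>0$ is small and each iteration counts as $\vep$ units of time. Let $\mu=e^{-f}$ and $\nu=e^{-g}$ be probability densities on $\R^d$ with finite second moments. The algorithm looks for the coupling $\pi$ of $\mu$ and $\nu$ that minimizes
\[
\frac12\int |x-y|^2\,d\pi+\vep\,\mathrm{KL}(\pi\,\|\,\mu\otimes\nu)
\]
by fitting the two marginals in turn. To write it as a recursion on potentials, put
\begin{equation}\label{eq:ops}
\begin{split}
\opV[u](y)&:=\vep\log\int e^{(\ip{x}{y}-u(x))/\vep-f(x)}\,dx,\\
\opU[v](x)&:=\vep\log\int e^{(\ip{x}{y}-v(y))/\vep-g(y)}\,dy,
\end{split}
\end{equation}
and $\opS:=\opU\circ\opV$. A potential $u$ determines the joint density
\begin{equation}\label{eq:gamma}
\gamma^\vep[u](x,y):=\exp\Big(\frac{\ip{x}{y}-u(x)-\opV[u](y)}{\vep}-f(x)-g(y)\Big).
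\end{equation}
Its $Y$-marginal is $\nu$, and its $X$-marginal is
\begin{equation}\label{eq:m}
m^\vep[u]:=\int\gamma^\vep[u](\cdot,y)\,dy=\exp\Big(\frac{\opS[u]-u}{\vep}-f\Big).
\end{equation}
Given $u_0^\vep=u_0$, the Sinkhorn potentials, couplings and marginals are
\begin{equation}\label{eq:sink}
u^\vep_{k+1}:=\opS[u^\vep_k],\qquad \gamma^\vep_{k+1}:=\gamma^\vep[u_k^\vep],\qquad \rho^\vep_{k+1}:=m^\vep[u_k^\vep],\qquad k\ge0.
\end{equation}

For fixed $\vep$, the behavior of \eqref{eq:sink} as $k\to\infty$ has been studied extensively; see, for example, \cite{Ruschendorf,Leger}. The regime $k\vep\to t$ was analyzed by Berman \cite{Berman}. He proved, on the torus and on other compact manifolds, that the potentials approach a solution $u_t$ of a parabolic Monge-Amp\`ere (PMA) equation. Deb, Kim, Pal and Schiebinger \cite[Theorem 4.4]{DKPS} then proved that the marginals $\rho_k^\vep$ approach a curve $(\rho_t)$, which they named the \emph{Sinkhorn flow} and identified as a Wasserstein mirror gradient flow. Related limits appear in \cite{Wang} for finite state spaces and in \cite{CKP} for a variant of the Sinkhorn Markov chain. Our purpose is to simplify the proof of \cite[Theorem 4.4]{DKPS}.

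The only earlier proof known to us is the original one, and most of it is spent on Laplace's method \cite[Section 6]{DKPS}. There the integral defining $\opV[u_t]$ is split between a small ball and its complement. Four Taylor terms in the exponent are estimated separately, and their products are sorted by size. The resulting expansion involves the conjugate $u_t^*$ and a Gaussian determinant. It is substituted into $\opU$, and the method is applied a second time. The derivation of the PMA in \cite[Section 9.7]{Peyre} also expands the two half steps, and \cite{LV} develops such expansions systematically. We expand neither half step. Our argument uses no truncation and no conjugate potential, and it evaluates no Gaussian integral.

Several ingredients are borrowed. Adding up one-step errors in the supremum norm is Berman's argument \cite[Lemma 4.4]{Berman}, in the tradition of monotone schemes \cite{CT,BS}. Passing from potentials to measures through a bounded density ratio is the argument of \cite{DKPS}. Markov kernels built from the Bregman divergence of a transport potential were used by Pal \cite[Section 2]{Pal}, who proved that the smoothed marginal converges pointwise. It is also classical that parity removes half-integer powers from Laplace expansions. What we add is to apply parity to the whole normalized iteration, whose leading term is known without any computation.

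\subsection{Notation}
Densities are identified with the measures they define, and $\W_2$ is the $2$-Wasserstein distance. Integrals without a domain are over $\R^d$. The letter $C$ stands for a positive constant, possibly different at each occurrence, that depends only on $d$, the time horizon $T$ and the bounds in Assumption~\ref{asn} below.

\subsection{Informal description of the main result}
Let $(u_t)$ solve the PMA with initial value $u_0$, and let $\rho_t$ be the density that $\nabla u_t$ transports to $\nu$.

\begin{thm}[Informal; due to \cite{DKPS}]
If $f$, $g$ and $(u_t)$ are regular enough, then $\W_2^2(\rho^\vep_k,\rho_{k\vep})=O(\vep)$ uniformly over $k\vep\le T$.
\end{thm}

The precise statement is Theorem~\ref{thm:main}. To see why it holds, write the algorithm and the PMA side by side:
\[
\frac{u^\vep_{k+1}-u^\vep_k}{\vep}=f+\log m^\vep[u^\vep_k],\qquad\qquad \partial_t u_t=f+\log\rho_t .
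\]
The estimate we need is therefore $m^\vep[u_t]=\rho_t\,e^{O(\vep)}$. If $(X,Y)\sim\gamma^\vep[u_t]$, then $P:=(\nabla u_t)^{-1}(Y)$ has law exactly $\rho_t$, and $X=P+sZ$ with $s=\sqrt\vep$ and $Z$ of order one. The formula for the density of $X$ makes sense for every real $s$. It equals $\rho_t$ at $s=0$, and it is even in $s$ because $(s,Z)$ and $(-s,-Z)$ describe the same displacement. Hence the error is $O(s^2)$.

\subsection{Torus setting}
The result is also asserted on the flat torus in \cite[Section 1.3]{DKPS}. Proposition~\ref{prop:torus} supplies the one additional estimate needed there. It plays no role in the proof on $\R^d$.

\subsection{Organization}
Section~\ref{sec:pma} contains the hypotheses. In Section~\ref{sec:limit} we deduce the theorem from a lemma about a single iteration, and in Section~\ref{sec:lemma} we prove that lemma. Section~\ref{sec:torus} treats the torus.

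\section{Parabolic Monge-Amp\`ere and the Sinkhorn flow}\label{sec:pma}

The PMA is the equation
\begin{equation}\label{eq:pma}
\partial_t u_t=f-h_t,\qquad\text{where}\quad h_t:=g(\nabla u_t)-\log\det\nabla^2u_t .
\end{equation}
Fix $T>0$.

\begin{assm}\label{asn}
Equation \eqref{eq:pma} has a solution on $[0,T]\times\R^d$ with initial value $u_0$, of class $\mathcal C^1$ in time and $\mathcal C^2$ in space, and the following hold.
\begin{enumerate}[(i)]
\item There are $A,B>0$ with $AI\preceq\nabla^2u_t(x)\preceq BI$ for all $t$ and $x$.
\item We have $f,g\in\mathcal C^2$ and $u_t\in\mathcal C^4$. The first and second derivatives of $f$ and $g$, and the third and fourth derivatives of $u_t$, are bounded uniformly in $t$ and $x$.
\end{enumerate}
\end{assm}

\begin{remark}
Each of these conditions is part of \cite[Assumption 2.1]{DKPS}. We omit the requirements made there on mixed derivatives, on $u_t^*$ and on uniform continuity. That assumption also lists $\nabla u_t$ among the bounded derivatives. This is incompatible with (i) on $\R^d$, and we do not use it.
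\end{remark}

By (i), $\nabla u_t$ is a diffeomorphism of $\R^d$. We write $P_t$ for its inverse. The \emph{Sinkhorn flow} and the associated optimal couplings are
\[
\rho_t:=(P_t)_\#\nu,\qquad \pi_t:=(P_t,\mathrm{id})_\#\nu .
\]
By the change of variables formula, $\rho_t=e^{-h_t}$.

\begin{lmm}\label{lem:reg}
The derivatives $\nabla h_t$ and $\nabla^2h_t$ are bounded by $C$. Moreover, for $r,t\in[0,T]$,
\[
\supn{h_t-h_r}+\supn{P_t-P_r}\le C|t-r| .
\]
\end{lmm}

\begin{proof}
We have $h_t=G(\nabla u_t,\nabla^2u_t)$, where $G(y,M):=g(y)-\log\det M$ has bounded first and second derivatives on the convex set $\R^d\times\{AI\preceq M\preceq BI\}$. The chain rule gives the first claim. Differentiating $u_t-u_r=\int_r^t(f-h_\tau)\,d\tau$ once and twice in space now gives
\[
\supn{\nabla u_t-\nabla u_r}+\supn{\nabla^2u_t-\nabla^2u_r}\le C|t-r| .
\]
Since $G$ is Lipschitz, this bounds $h_t-h_r$. Finally, $\nabla u_t\circ P_t=\nabla u_r\circ P_r$, so by (i),
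\[
A|P_t-P_r|\le|\nabla u_t\circ P_t-\nabla u_t\circ P_r|=|(\nabla u_r-\nabla u_t)\circ P_r|\le C|t-r|.\qedhere
\]
\end{proof}

\section{Sinkhorn iterates and limiting dynamics}\label{sec:limit}

\begin{thm}\label{thm:main}
Let Assumption~\ref{asn} hold and let $0<\vep\le T$. For every integer $k\ge0$ with $k\vep\le T$ and every $t\in[0,T]$,
\begin{equation}\label{eq:main}
\W_2(\rho^\vep_{k+1},\rho_t)\le\W_2(\gamma^\vep_{k+1},\pi_t)\le C\big(\sqrt\vep+|t-k\vep|\big).
\end{equation}
In particular,
\[
\sup_{k\ge1:\ k\vep\le T}\W_2^2(\rho^\vep_k,\rho_{k\vep})\le C\vep,
\]
and $\rho^\vep_{\lfloor T/\vep\rfloor}\to\rho_T$ in $\W_2$, hence weakly, as $\vep\to0$.
\end{thm}

The last two assertions are \cite[Theorem 4.4]{DKPS}. They follow from \eqref{eq:main} by taking $|t-k\vep|\le2\vep$, so a shift of the iteration index by one is immaterial. The proof rests on the following lemma, which is proved in Section~\ref{sec:lemma}.

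\begin{lmm}[One iteration]\label{lem:one}
For $t\in[0,T]$ and $0<\vep\le T$, the functions $\opV[u_t]$ and $\opS[u_t]$ are finite, and
\begin{align}
\E_{\gamma^\vep[u_t]}|X-P_t(Y)|^2&\le C\vep,\label{eq:moment}\\
\supn{\log m^\vep[u_t]-\log\rho_t}&\le C\vep.\label{eq:smooth}
\end{align}
\end{lmm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step (a): the error of one iteration.} Let $0\le r\le T-\vep$. By \eqref{eq:m} and \eqref{eq:pma},
\[
\opS[u_r]-u_{r+\vep}=\vep\big(\log m^\vep[u_r]-\log\rho_r\big)+\int_r^{r+\vep}(h_\tau-h_r)\,d\tau .
\]
Hence $\supn{\opS[u_r]-u_{r+\vep}}\le C\vep^2$, by \eqref{eq:smooth} and Lemma~\ref{lem:reg}.

\smallskip
\emph{Step (b): adding the errors.} If $|u-u'|\le\delta$ everywhere, the integrands defining $\opV[u]$ and $\opV[u']$ agree up to a factor in $[e^{-\delta/\vep},e^{\delta/\vep}]$. Thus $|\opV[u]-\opV[u']|\le\delta$. The same holds for $\opU$, and therefore for $\opS$. With Step (a), this gives
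\[
\supn{u^\vep_{k+1}-u_{(k+1)\vep}}\le\supn{u^\vep_k-u_{k\vep}}+C\vep^2\qquad\text{when }(k+1)\vep\le T .
\]
Since $u_0^\vep=u_0$, induction shows that for $k\vep\le T$ the iterates are finite and
\begin{equation}\label{eq:pot}
\supn{\opV[u^\vep_k]-\opV[u_{k\vep}]}\le\supn{u^\vep_k-u_{k\vep}}\le Ck\vep^2\le CT\vep .
\end{equation}

\smallskip
\emph{Step (c): a coupling.} By \eqref{eq:gamma} and \eqref{eq:pot}, $\gamma^\vep_{k+1}\le e^{2CT}\gamma^\vep[u_{k\vep}]$ pointwise. So, for $(X,Y)\sim\gamma^\vep_{k+1}$, \eqref{eq:moment} gives $\E|X-P_{k\vep}(Y)|^2\le C\vep$. Because $Y\sim\nu$, the pair $(P_t(Y),Y)$ has law $\pi_t$. Therefore
\[
\W_2(\gamma^\vep_{k+1},\pi_t)\le\big(\E|X-P_t(Y)|^2\big)^{1/2}\le C\sqrt\vep+\supn{P_{k\vep}-P_t},
\]
and Lemma~\ref{lem:reg} bounds the last term by $C|t-k\vep|$. The first inequality in \eqref{eq:main} holds because projection onto $X$ does not increase $\W_2$.
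\end{proof}

\section{Proof of Lemma~\ref{lem:one}}\label{sec:lemma}

We will differentiate under an integral sign on two occasions, so we record the justification once. Let $\theta$ range over an open subset of a Euclidean space, and let $z\in\R^d$. Call a continuous function $H(\theta,z)$ \emph{tame} if it is $\mathcal C^2$ in $\theta$ and, for some $M>0$,
\[
\frac{|z|^2}{M}-M\le H\le M(1+|z|^2),\qquad |\nabla_\theta H|+|\nabla_\theta^2H|\le M(1+|z|)^6 .
\]

\begin{lmm}\label{lem:tame}
If $H$ is tame, then $\theta\mapsto\log\int e^{-H(\theta,z)}\,dz$ is $\mathcal C^2$. This function, its first two derivatives, and the second moment of the probability density proportional to $e^{-H(\theta,\cdot)}$ are bounded in terms of $M$ and the dimensions.
\end{lmm}

\begin{proof}
The function $e^{-H}$, its first two $\theta$-derivatives and $|z|^2e^{-H}$ are all dominated by a constant multiple of $(1+|z|)^{12}e^{-|z|^2/M}$. Also $\int e^{-H}dz\ge\int e^{-M(1+|z|^2)}dz>0$. Now apply dominated convergence.
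\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Fix $t$ and write $u=u_t$, $h=h_t$, $\rho=\rho_t$. For $p,z\in\R^d$ and $|s|<1+\sqrt T$, define
\begin{equation}\label{eq:Phi}
\Phi(p,s,z):=\int_0^1(1-r)\,\ip{z}{\nabla^2u(p+rsz)\,z}\,dr+f(p+sz)-f(p).
\end{equation}
The integral lies between $A|z|^2/2$ and $B|z|^2/2$, and $|f(p+sz)-f(p)|\le C|z|$. A derivative in $p$ or $s$ falls on $\nabla^2u$ or on $f$ and produces at most one more factor of $|z|$. By Assumption~\ref{asn}(ii), the first two derivatives of $\Phi$ in $(p,s)$ are thus bounded by $C(1+|z|)^4$. So $\Phi$ is tame with $\theta=(p,s)$. Set
\[
L(p,s):=\log\int e^{-\Phi(p,s,z)}\,dz,\qquad q(p,s,z):=e^{-\Phi(p,s,z)-L(p,s)} .
\]
By Lemma~\ref{lem:tame}, $L$ and its first two derivatives are bounded by $C$, and $q(p,s,\cdot)$ is a probability density with second moment at most $C$. We also have
\begin{equation}\label{eq:parity}
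\Phi(p,-s,-z)=\Phi(p,s,z),\qquad\text{and hence}\qquad L(p,-s)=L(p,s).
\end{equation}

\smallskip
\emph{Proof of \eqref{eq:moment}.} Take $s=\sqrt\vep$, and write $y=\nabla u(p)$ and $x=p+sz$. Taylor's formula with integral remainder gives the exact identity
\[
\frac{u(x)-\ip{x}{y}}{\vep}+f(x)=\Phi(p,s,z)+\Big[\frac{u(p)-\ip{p}{y}}{\vep}+f(p)\Big].
\]
The bracket does not depend on $x$. Thus $\opV[u](y)$ is finite, and the bracket cancels when we normalize in $x$:
\begin{equation}\label{eq:kernel}
\gamma^\vep[u](x,y)=e^{-g(y)}\,s^{-d}\,q\Big(p,s,\frac{x-p}{s}\Big),\qquad p=P_t(y).
\end{equation}
In words, given $Y=y$, the vector $Z=(X-P_t(Y))/s$ has density $q(p,s,\cdot)$. Hence $\E|X-P_t(Y)|^2=\vep\,\E|Z|^2\le C\vep$.

\smallskip
\emph{Proof of \eqref{eq:smooth}.} Fix $x$ and integrate \eqref{eq:kernel} in $y$. The substitution $y=\nabla u(p)$ turns $e^{-g(y)}dy$ into $\rho(p)\,dp$. Substituting next $p=x-sz$, we find that $m^\vep[u](x)=\rho(x)R(\sqrt\vep)$, where
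\begin{equation}\label{eq:R}
R(s):=\int q(x-sz,s,z)\,\frac{\rho(x-sz)}{\rho(x)}\,dz=\int e^{-\Psi(s,z)}\,dz
\end{equation}
and
\[
\Psi(s,z):=\Phi(x-sz,s,z)+L(x-sz,s)+h(x-sz)-h(x).
\]
Regard $R$ as a function on the whole interval $|s|<1+\sqrt T$. It has three properties.
\begin{enumerate}[(1)]
\item $R(0)=1$, because $q(x,0,\cdot)$ is a probability density.
\item $R$ is even, because $\Psi(-s,-z)=\Psi(s,z)$ by \eqref{eq:parity}.
\item $\log R$ is $\mathcal C^2$ and $|(\log R)''|\le C$. Indeed, $L$ is bounded and $h$ is Lipschitz, so $\Psi$ differs from $\Phi(x-sz,s,z)$ by at most $C(1+|z|)$. The chain rule, the bounds on $\Phi$ and $L$ above, and Lemma~\ref{lem:reg} give $|\partial_s\Psi|+|\partial_s^2\Psi|\le C(1+|z|)^6$. So $\Psi$ is tame with $\theta=s$, uniformly in $x$ and $t$, and Lemma~\ref{lem:tame} applies.
\end{enumerate}
By (1) and (2), $\log R$ and its derivative vanish at $s=0$. By (3), $|\log R(s)|\le Cs^2$. Taking $s=\sqrt\vep$ proves \eqref{eq:smooth}, and \eqref{eq:m} then shows that $\opS[u]$ is finite.
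\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extension to the torus}\label{sec:torus}

Now let $\mu$ and $\nu$ be probability densities on $\mathbb T^d=\R^d/\mathbb Z^d$, and let the cost be half the squared distance on $\mathbb T^d$. Lift all functions to $\R^d$, so that $f$, $g$ and $u_t-|x|^2/2$ are periodic. The Sinkhorn algorithm is then given by \eqref{eq:ops}--\eqref{eq:sink}, with the factor $\mathbf 1_Q(x-y)$ inserted in \eqref{eq:ops} and \eqref{eq:gamma}, where $Q=[-\frac12,\frac12)^d$. For the existence of regular solutions of the PMA in this setting, see \cite{Berman}.

\begin{prop}\label{prop:torus}
If the lifts satisfy Assumption~\ref{asn}, then Theorem~\ref{thm:main} holds on $\mathbb T^d$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:reg} and Steps (a)--(c) are unchanged, since the torus distance is at most the distance between lifts. It remains to check Lemma~\ref{lem:one}. With $u=u_t$ and $s=\sqrt\vep$, the new factor is $\chi(p,z):=\mathbf 1_Q(p-\nabla u(p)+sz)$. For each coordinate vector $e_i$, periodicity and strong convexity give
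\[
\pm p_i+\tfrac12=u(p\pm e_i)-u(p)\ge\pm\partial_iu(p)+\tfrac A2 .
\]
So $|p_i-\partial_iu(p)|\le(1-A)/2$, and $\chi=1$ on the ball $\{|z|<A/(2s)\}$.

If $H$ is tame, the probability density proportional to $e^{-H}$ gives this ball mass at least $1-C\vep$, by Chebyshev's inequality. The mass is also at least $1/C$, because the radius is at least $A/(2\sqrt T)$. Together these bounds show that the mass is $e^{O(\vep)}$. Taking $H=\Phi$, we see that $q$ in \eqref{eq:kernel} is replaced by $\chi q\,e^{O(\vep)}$, uniformly in $p$. This proves \eqref{eq:moment}, and it gives
\[
\frac{m^\vep[u](x)}{\rho_t(x)}=e^{O(\vep)}\int\chi(x-sz,z)\,e^{-\Psi(s,z)}\,dz .
\]
Taking $H=\Psi$, we see that the right side is $e^{O(\vep)}R(s)=e^{O(\vep)}$, which is \eqref{eq:smooth}.
\end{proof}

\end{document}
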